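\documentclass[12pt]{article}
\title{Uncountable large fields and generalized t-henselianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\hens}{\mathrm{h}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ec}{\preceq_\exists}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
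\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that every countable large field has a gt-henselian
  topology, and asked whether countability is needed.  It is: there are
  counterexamples in every uncountable cardinality and every
  characteristic, even among pseudofinite fields.  We also find the form
  of his theorem that holds in all cardinalities.  Call a field
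  $\lambda$-large if no intersection of fewer than $\lambda$
  \'etale-open sets is a single point.  For infinite $\lambda\le\kappa$,
  all $\lambda$-large fields of cardinality $\kappa$ have gt-henselian
  topologies if and only if $\lambda=\kappa$.  The same threshold
  governs the description of the \'etale-open topology by gt-henselian
  topologies.  Finally, among the theories of PAC fields and of bounded
  PRC and P$p$C fields, we determine those whose models all have
  gt-henselian topologies.
\end{abstract}

\section{Introduction}
Following Pop \cite{Pop96,Pop14}, a field $K$ is \emph{large} when each
smooth $K$-curve with a rational point has infinitely many.  By a field
topology we always mean a Hausdorff, non-discrete one.  Dittmann,
Walsberg, and Ye \cite{DWY} introduced the \emph{generalized
t-henselian} (\emph{gt-henselian}) topologies.  These are the field
topologies that satisfy the implicit function theorem for polynomials,
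or equivalently, those in which \'etale morphisms induce local
homeomorphisms \cite[Proposition~6.2]{J-NIP}.

Let $V$ be a $K$-variety.  An \emph{E-set} in $V(K)$ is the image of
$W(K)$ under an \'etale morphism $W\to V$.  The E-sets form a basis for
the \emph{\'etale-open topology} $\Ee$ of \cite{JTWY1}.  A subset of
$V(K)$ is \emph{$\Ii$-open} if it is open for every gt-henselian
topology on $K$.  (If there are none, $\Ii$ is discrete.)

\begin{fact}\phantomsection\label{known}
  \begin{enumerate}
  \item\label{k1} $K$ is large if and only if $\Ee$ is non-discrete on
    $K$ \cite[Theorem~C]{JTWY1}.
  \item\label{k2} Every E-set is $\Ii$-open \cite[Lemma~8.14]{DWY}.
    Hence a field with a gt-henselian topology is large.
  \item\label{k3} If $R\subsetneq K$ is a henselian local domain with
    fraction field $K$, then the sets $aR$ with $a\in K^\times$ are a
    neighborhood basis at $0$ for a gt-henselian topology, the
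    \emph{$R$-adic topology} \cite[Proposition~8.5]{DWY}.
  \item\label{k4} (Johnson \cite[Theorems~1.2 and~1.8]{J}.)  If $K$ is
    countable, then $\Ii=\Ee$ on every $K$-variety, and $K$ has a
    gt-henselian topology provided it is large.
  \end{enumerate}
\end{fact}

Johnson asked whether the two assertions in (\ref{k4}) remain true for
uncountable fields \cite[Question~1.3 and after Theorem~1.8]{J}.
Walsberg conjectured that $\Ii=\Ee$ over every large field
\cite[\S3]{W}.  Our main theorem settles these problems, and says what
replaces Fact~\ref{known}(\ref{k4}) in each cardinality.

\begin{definition}
  Let $\lambda$ be an infinite cardinal.  The topology $\Ee_\lambda$ on
  $V(K)$ has as a basis the intersections of fewer than $\lambda$
  E-sets.  The field $K$ is \emph{$\lambda$-large} if $\{0\}\subseteq K$
  is not $\Ee_\lambda$-open.
\end{definition}

Thus $\Ee_{\aleph_0}=\Ee$, and $\aleph_0$-large means large.  Since
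E-sets are definable, a $\lambda$-saturated large field is
$\lambda$-large.

\begin{theorem}\label{main}
  Fix a characteristic and infinite cardinals $\lambda\le\kappa$.  The
  following are equivalent, where $K$ ranges over the fields of that
  characteristic and of cardinality $\kappa$.
  \begin{enumerate}
  \item Every $\lambda$-large $K$ has a gt-henselian topology.
  \item For every $K$ and every $K$-variety $V$, each $\Ii$-open subset
    of $V(K)$ is $\Ee_\lambda$-open.
  \item $\lambda=\kappa$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Theorem~\ref{positive} gives (3)$\Rightarrow$(2).  For
  (2)$\Rightarrow$(1), note that $\{0\}$ is $\Ii$-open when $K$ has no
  gt-henselian topology.  If $\lambda<\kappa$, then
  Theorem~\ref{negative}, applied to a base field of cardinality
  $\kappa$, refutes (1).
\end{proof}

The case $\lambda=\kappa=\aleph_0$ is Johnson's theorem, which we use and
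do not reprove.  The case $\lambda=\aleph_0<\kappa$ answers his
questions, with no assumptions beyond ZFC.

\begin{corollary}
  In every characteristic and every uncountable cardinality there is a
  large field with no gt-henselian topology.  On such a field,
  $\Ii\ne\Ee$.
\end{corollary}

\noindent The equality $\Ii=\Ee$ can also fail when gt-henselian
topologies do exist:

\begin{theorem}[{= Theorem~\ref{mixed}}]
  There is a field of cardinality $\aleph_1$ which has a gt-henselian
  topology, but on which $\Ii\ne\Ee$.
\end{theorem}

The next result shows that counterexamples occur in familiar theories.
A field $K$ is \emph{PAC} if every geometrically integral $K$-variety has
a rational point.  A field $K$ of characteristic $0$ is \emph{PRC}
(resp.\ \emph{P$p$C}) if this holds for the smooth geometrically integral
varieties that have a point over each real closure (resp.\ each $p$-adic
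closure) of $K$.  All these fields are large \cite{Pop14}.  A field is
\emph{bounded} if it has finitely many separable extensions of each
degree.

\begin{theorem}[{proved in Section~\ref{sec:elem}}]\label{theories}
  Let $K$ be PAC, or bounded PRC, or bounded P$p$C.
  \begin{enumerate}
  \item If $K$ is separably closed, real closed, or $p$-adically closed,
    then every field elementarily equivalent to $K$ has a gt-henselian
    topology.
  \item Otherwise, for all infinite $\lambda$ and all
    $\kappa\ge|K|+\lambda^+$, there is a $\lambda$-large elementary
    extension $L\succeq K$ of cardinality $\kappa$ with no gt-henselian
    topology.  If $K$ is bounded of characteristic $0$, $\lambda$ is
    uncountable, and $\kappa^{<\lambda}=\kappa$, then $L$ can be taken
    $\lambda$-saturated.
  \end{enumerate}
\end{theorem}

So every complete theory of pseudofinite fields has, in each uncountable
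cardinality, a model with no gt-henselian topology.  Here is another
consequence.

\begin{corollary}
  The continuum hypothesis is equivalent to the statement that every
  $\aleph_1$-saturated large field of cardinality $2^{\aleph_0}$ has a
  gt-henselian topology.
\end{corollary}
\begin{proof}
  If $2^{\aleph_0}=\aleph_1$, use Theorem~\ref{main}.  Otherwise apply
  Theorem~\ref{theories} to a countable pseudofinite field of
  characteristic $0$, with $\lambda=\aleph_1$ and $\kappa=2^{\aleph_0}$.
\end{proof}

\begin{remark}
  Johnson, Tran, Walsberg, and Ye proved that every large field is
  elementarily equivalent to the fraction field of a henselian local
  domain that is not a field \cite[Theorem~A]{JTWY2}.  Walsberg
  \cite[\S3]{W} derived from Johnson's theorem that in a highly
  saturated large field, a \emph{definable} set is $\Ee$-open as soon as
  it is open in all the topologies of Fact~\ref{known}(\ref{k3}).  These
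  are the closest precursors of our positive result,
  Theorem~\ref{positive}.

  In \cite[\S3]{W}, the theorem of \cite{JTWY2} is quoted as applying to
  every $\aleph_1$-saturated large field itself.  The version of
  \cite{JTWY2} known to us does not state Theorem~A that way, and
  Theorem~\ref{theories} shows that the stronger statement is false, even
  with $\aleph_1$ replaced by any fixed $\lambda$.  This also refutes the
  conjecture in \cite[\S3]{W} that $\Ee$ is the intersection of the
  $R$-adic topologies over all $\lambda$-saturated large fields, for
  $\lambda$ sufficiently large.
\end{remark}

\noindent We do not obtain a classification of all theories.

\begin{question}
  For which complete theories of fields does every model have a
  gt-henselian topology?  In particular, can boundedness be dropped from
  the first sentence of Theorem~\ref{theories}?
\end{question}

\subsection{A note on the proofs}
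The overall picture resembles Markov's problem on topologizing groups.
There a Zariski-type condition suffices in the countable case, Podewski
\cite{Podewski} gave a sufficient condition involving fewer than $|G|$
inequations, and Shelah \cite{Sh80} and Hesse \cite{Hesse} built
uncountable non-topologizable groups.  We use none of these results.

For the positive direction we stack henselian rings by the classical
$D+\mathfrak m$ construction (Section~\ref{sec:hens}).  For the negative
direction, suppose the characteristic is not $2$.  A gt-henselian
topology has a neighborhood $V$ of $0$ such that $1+y-x$ is a square for
all $x,y\in V$, and $V$ generates the field.  In
Section~\ref{sec:towers} we build a field in $\lambda^+$ steps, each of
which adds an infinitesimal over a small subfield only.  For each $y$,
the earlier elements $x$ with $1+y-x$ a square then come from a small set
of steps, which leaves no room for $V$.  The same device keeps cliques
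small in the graphs of small colouring number studied by Erd\H os and
Hajnal.

These fields have many square classes.  In a pseudofinite field a product
of two non-squares is a square, so one cannot prescribe non-squares
freely.  In Sections~\ref{sec:twist} and~\ref{sec:elem} we therefore
replace square roots by extensions with a large alternating group.  As in
Goursat's lemma, distinct non-abelian simple factors are automatically
independent, so we can control all of them at once.

\subsection{Conventions}
Varieties are reduced, separated, and of finite type.  We identify the
absolute Galois group $\Gal(K)$ with $\Aut(K^\alg/K)$.  We write
$K\ec E$ if $K$ is existentially closed in the field $E$.  This means
that every finitely generated $K$-subalgebra of $E$ has a
$K$-homomorphism to $K$, or equivalently that $E$ embeds over $K$ in an
elementary extension of $K$.  It implies that $E/K$ is regular.

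The ring $k[\bar X]^\hens$ is the henselization of $k[X_1,\ldots,X_n]$ at
the origin.  For a prime $\ell$ different from the characteristic,
$L^{\times\ell}$ is the set of non-zero $\ell$th powers in $L$.  It is an
E-set.

\section{Stacking henselian rings}\label{sec:hens}

\begin{lemma}\label{stack}
  Let $\theta$ be a limit ordinal and let $(k_\alpha)_{\alpha<\theta}$ be
  an increasing chain of fields with union $K$.  Suppose that each
  $k_{\alpha+1}$ contains a henselian local ring
  $\Oo_\alpha=k_\alpha\oplus\nn_\alpha$ with maximal ideal
  $\nn_\alpha\ne0$.  Then $K$ is the fraction field of a henselian local
  domain $R\ne K$ that contains every $\nn_\alpha$.
\end{lemma}
\begin{proof}
  For $\alpha\le\theta$ let $R_\alpha=k_0+\sum_{\beta<\alpha}\nn_\beta$.
  We show by induction that $R_\alpha$ is a henselian local ring with
  maximal ideal $\sum_{\beta<\alpha}\nn_\beta$.  This is clear at $0$ and
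  at limits.

  We have $R_\alpha\subseteq k_\alpha$, and $R_{\alpha+1}$ is the
  preimage of $R_\alpha$ under the residue map $\Oo_\alpha\to k_\alpha$.
  An element mapping to a unit of $R_\alpha$ is invertible in
  $\Oo_\alpha$, and its inverse again maps into $R_\alpha$.  So
  $R_{\alpha+1}$ is local with the stated maximal ideal.  Suppose a monic
  $h\in R_{\alpha+1}[Z]$ has a simple root in the residue field.  This
  lifts to a root $r\in R_\alpha$ of $h\bmod\nn_\alpha$, which is simple.
  Since $\Oo_\alpha$ is henselian, $r$ lifts to a root of $h$ in
  $r+\nn_\alpha\subseteq R_{\alpha+1}$.  This completes the induction.

  Take $R=R_\theta$.  It is not a field.  If $a\in k_\alpha$ and
  $0\ne t\in\nn_\alpha$, then $a=(at)/t\in\Frac(R)$.
\end{proof}

Fix $n\ge1$ and a subfield $k\subseteq K$.  Let $\Uu_k$ be the family of
images of $W(K)$ in $K^n$, where $W\to\Aa^n_k$ is \'etale, $W$ is affine,
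and $W$ has a $k$-point above $\bar0$.  These are E-sets containing
$\bar0$, and there are at most $|k|+\aleph_0$ of them.  Conversely, any
E-set containing $\bar0$ includes a member of $\Uu_k$ as soon as $k$
contains a suitable finite set of coefficients.  The next lemma is a
variant of an argument in \cite[Lemma~4.2]{J}.

\begin{lemma}\label{infinitesimal}
  A point $\bar s\in K^n$ lies in $\bigcap\Uu_k$ if and only if some
  $k$-algebra homomorphism $k[\bar X]^\hens\to K$ sends $\bar X$ to
  $\bar s$.
\end{lemma}
\begin{proof}
  The ring $k[\bar X]^\hens$ is the filtered colimit of the coordinate
  rings of the pointed affine \'etale neighborhoods $W$ of $\bar0$.  So
  such a homomorphism is a compatible choice of points of the sets $W(K)$
  above $\bar s$.  These fibers are finite, so a compatible choice exists
  exactly when they are all non-empty.
\end{proof}

\begin{theorem}\label{positive}
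  Let $K$ be a field of infinite cardinality $\kappa$.  On every
  $K$-variety, each $\Ii$-open set is $\Ee_\kappa$-open.  If $\kappa$ is
  uncountable and $K$ is $\kappa$-large, then $K$ is the fraction field
  of a henselian local domain $R\ne K$.
\end{theorem}
\begin{proof}
  By Fact~\ref{known}(\ref{k4}) we may assume that $\kappa$ is
  uncountable.

  \begin{claim}\label{closure}
    Suppose $\bar0$ is in the $\Ee_\kappa$-closure of
    $S\subseteq K^n\setminus\{\bar0\}$.  Then there is a henselian local
    domain $R\ne K$ with fraction field $K$ such that $\bar0$ is in the
    $R$-adic closure of $S$.
  \end{claim}
  \begin{claimproof}
    Write $K=\{a_\alpha:\alpha<\kappa\}$.  We recursively choose
    $k_\alpha$ and $\Oo_\alpha$ of size at most $|\alpha|+\aleph_0$.  Let
    $k_\alpha$ be the subfield generated by $a_\alpha$ and the rings
    $\Oo_\beta$ with $\beta<\alpha$.  As $|\Uu_{k_\alpha}|<\kappa$, there
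    is $\bar s_\alpha\in S\cap\bigcap\Uu_{k_\alpha}$.  Let $\Oo_\alpha$
    be the image of a homomorphism $k_\alpha[\bar X]^\hens\to K$ sending
    $\bar X$ to $\bar s_\alpha$.  As a non-zero quotient of
    $k_\alpha[\bar X]^\hens$, it is a henselian local ring
    $k_\alpha\oplus\nn_\alpha$.  The coordinates of $\bar s_\alpha$ lie
    in $\nn_\alpha$, so $\nn_\alpha\ne0$.

    Let $R$ be given by Lemma~\ref{stack}.  Any $a\in K^\times$ lies in
    some $k_\alpha$, and then the coordinates of $\bar s_\alpha$ lie in
    $\nn_\alpha=a\nn_\alpha\subseteq aR$.
  \end{claimproof}

  Taking $S=K^\times$ gives the second assertion.  For the first, let
  $U\subseteq V(K)$ be $\Ii$-open and $q\in U$.  Choose an affine open
  $V_0\ni q$ and a closed immersion $V_0\to\Aa^n$ sending $q$ to $\bar0$.
  By Claim~\ref{closure} and Fact~\ref{known}(\ref{k3}), $\bar0$ is not
  in the $\Ee_\kappa$-closure of $V_0(K)\setminus U$ in $K^n$.  The trace
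  on $V_0(K)$ of an E-set in $K^n$ is an E-set in $V(K)$.  So $U$
  contains an $\Ee_\kappa$-neighborhood of $q$.
\end{proof}

\section{Towers}\label{sec:towers}
Let $K$ be any field, let $\theta$ be a limit ordinal, and fix sets
$I_\alpha\subseteq\alpha$ for $\alpha<\theta$.

\begin{definition}
  A \emph{tower} over $K$ consists of a continuous chain of fields
  $(L_\alpha)_{\alpha\le\theta}$ with $L_0=K$, subfields
  $M_\alpha\subseteq L_{\alpha+1}$, and sets $T_\alpha\subseteq M_\alpha$,
  subject to the conditions below.  We put $L=L_\theta$, and
  \[
    K\langle I\rangle=K\Bigl(\bigcup_{\beta\in I}T_\beta\Bigr)^{\alg}
    \subseteq L^\alg\quad(I\subseteq\theta),\qquad
    k_\alpha=L_\alpha\cap K\langle I_\alpha\rangle.
  \]
  \begin{enumerate}
  \item $L_\alpha$ is relatively algebraically closed in $L_{\alpha+1}$,
    and therefore in $L$.
  \item $k_\alpha\subseteq M_\alpha$, and $T_\alpha$ is a transcendence
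    basis both of $M_\alpha/k_\alpha$ and of $L_{\alpha+1}/L_\alpha$.
  \item There is a $k_\alpha$-embedding $k_\alpha[X]^\hens\to M_\alpha$.
    We denote the image of $X$ by $t_\alpha$.
  \end{enumerate}
  The elements of $L_{\alpha+1}\setminus L_\alpha$ are said to have
  \emph{rank} $\alpha$.
\end{definition}

The sets $T_\beta$ partition a transcendence basis of $L/K$.  Hence each
element of $L$ lies in $K\langle J\rangle$ for some finite $J$, and we
have $K\langle\alpha\rangle=L_\alpha^\alg$.  Moreover $K\langle I\rangle$
and $K\langle J\rangle$ are algebraically independent over
$K\langle I\cap J\rangle$, which is thus their intersection.  By
Lemma~\ref{infinitesimal}, $t_\alpha$ lies in every member of
$\Uu_{k_\alpha}$ (formed in $L$, with $n=1$).

\begin{example}
  The \emph{simple tower} is defined recursively by taking a new variable
  $t_\alpha$ and setting
  \[
    T_\alpha=\{t_\alpha\},\qquad M_\alpha=\Frac(k_\alpha[t_\alpha]^\hens),
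    \qquad L_{\alpha+1}=L_\alpha M_\alpha\subseteq L_\alpha((t_\alpha)).
  \]
\end{example}

\begin{definition}
  A pair $(x,y)\in L^2$ is \emph{separated at $\alpha$} if $y$ has rank
  $\alpha$ and there is a set $I$ with
  $I_\alpha\subseteq I\subseteq\alpha$ such that
  $y\in K\langle I\cup\{\alpha\}\rangle$ and $x$ has a rank in
  $\alpha\setminus I$.
\end{definition}

The following lemma says that the step from $L_\alpha$ to
$L_\alpha M_\alpha$ introduces no ramification along $y=x$.

\begin{lemma}\label{unramified}
  Let $(x,y)$ be separated at $\alpha$, and put $A=L_\alpha^\alg$.  There
  is a normal algebraic extension $N$ of $L_\alpha M_\alpha$, containing
  $A(y)$, such that the separable closure $N_0$ of $A(y)$ in $N$ has the
  following properties.
  \begin{enumerate}
  \item $N_0/A(y)$ is Galois.
  \item For each $b\in K^\alg$, the field $N_0$ embeds over $A(y)$ in
    $A((y-x-b))$.
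  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $I$ as in the definition, and let $k=K\langle I\rangle$,
  $B=K\langle I\cup\{\alpha\}\rangle$, and $N=AB$.  Both $A$ and $B$ are
  algebraic closures of subfields of $L_\alpha M_\alpha$, and
  $M_\alpha\subseteq B$.  So $N$ is a normal algebraic extension of
  $L_\alpha M_\alpha$.

  The fields $A$ and $B$ are algebraically independent over the
  algebraically closed field $k$, hence linearly disjoint over it.  Let
  $D=k(y)^\alg\subseteq B$.  Then $AD$ and $B$ are linearly disjoint over
  $D$, and $B/D$ is regular, so $N/AD$ is regular.  Therefore
  $N_0=A\cdot k(y)^\sep$, which proves (1).

  Let $\beta$ be the rank of $x$.  As $\beta\notin I$, we have
  $k\cap K\langle\beta+1\rangle\subseteq K\langle\beta\rangle$, and so
  $x\notin k$.  Thus $x+b\in A$ is transcendental over $k$.  Now $N_0$ is
  generated over $A(y)$ by the roots of the monic polynomials
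  $h\in k[y][Z]$ whose discriminant $d(y)\in k[y]$ is non-zero.  For such
  an $h$ we have $d(x+b)\ne0$, so $h$ splits over $A[[y-x-b]]$ by
  Hensel's lemma.  This proves (2).
\end{proof}

\begin{corollary}\label{kummer}
  In the simple tower, let $(x,y)$ be separated at $\alpha$, let
  $a\in L_\alpha^\times$, and let $\ell$ be a prime different from the
  characteristic.  Then $a(y-x)\notin L^{\times\ell}$.
\end{corollary}
\begin{proof}
  An $\ell$th root in $L$ would lie in $L_{\alpha+1}\subseteq N$, and
  hence in $N_0$.  But $a(y-x)$ has valuation $1$ in $A((y-x))$.
\end{proof}

Next we choose the sets $I_\alpha$.  When $\lambda$ is singular we need a
theorem of Shelah.

\begin{fact}[{\cite[Chapter~II, Theorem~1.5]{Sh94}}]\label{scale}
  For each singular cardinal $\lambda$ there are an increasing sequence
  of regular cardinals $(\lambda_j)_{j<\cf\lambda}$ with supremum
  $\lambda$, and a sequence $(g_\beta)_{\beta<\lambda^+}$ in
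  $\prod_j\lambda_j$ which is strictly increasing and cofinal under
  eventual domination.
\end{fact}

\begin{lemma}\label{ideal}
  Let $\lambda$ be an infinite cardinal.  There are an ideal $\Jj$ of
  subsets of $\lambda^+$ and sets $I_\alpha\in\Jj$ with
  $I_\alpha\subseteq\alpha$, for $\alpha<\lambda^+$, such that:
  \begin{enumerate}
  \item Every set of size less than $\lambda$ is in $\Jj$.
  \item Every member of $\Jj$ is contained in some $I_\alpha$.
  \item Every unbounded subset of $\lambda^+$ has a bounded subset that
    is not in $\Jj$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We will define sets $J_{\beta,i}\subseteq\beta$ in $\Jj$, for
  $\beta<\lambda^+$ and $i<\lambda$, such that each member of $\Jj$ is
  contained in one of them.  Then we put
  $I_{\lambda\cdot\beta+i}=J_{\beta,i}$.

  If $\lambda$ is regular, let $\Jj$ consist of the sets of size less
  than $\lambda$, and write each $\beta$ as an increasing union of
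  members $J_{\beta,i}$ of $\Jj$.  All three conditions are clear.

  If $\lambda$ is singular, use Fact~\ref{scale}, and write
  $g_X(j)=\sup_{\gamma\in X}g_\gamma(j)$.  Let $\Jj$ be the ideal of
  bounded sets $X$ such that $g_X(j)<\lambda_j$ for all sufficiently
  large $j$.  Condition (1) holds because the $\lambda_j$ are regular.
  For $i<\cf\lambda$ let
  \[
    J_{\beta,i}=\{\gamma<\beta: g_\gamma(j)\le g_\beta(j)
    \text{ whenever }i\le j<\cf\lambda\},
  \]
  and let the other $J_{\beta,i}$ be empty.  If $X\in\Jj$, then $g_X$ is
  eventually dominated by $g_\beta$ for some $\beta>\sup X$, so $X$ is
  contained in some $J_{\beta,i}$.

  Finally, let $Y$ be unbounded.  No $g_\beta$ eventually dominates
  $g_Y$, so $g_Y(j)=\lambda_j$ for arbitrarily large $j$.  Some
  $X\subseteq Y$ of size at most $\lambda$ has $g_X=g_Y$.  This $X$ is
  bounded and is not in $\Jj$.
\end{proof}

A \emph{$\lambda$-tower} is a tower with $\theta=\lambda^+$ and with the
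sets $I_\alpha$ of Lemma~\ref{ideal}.

\begin{proposition}\label{tower-prop}
  Let $L$ be the top of a $\lambda$-tower.
  \begin{enumerate}
  \item\label{t1} Every subset of $L$ of size less than $\lambda$ is
    contained in some $k_\alpha$.  For all $\beta,\gamma$, the set
    $M_\beta\cup M_\gamma$ is contained in some $k_\alpha$.
  \item\label{t2} $L$ is $\lambda$-large.
  \item\label{t3} In any field topology on $L$, every non-empty open set
    contains $y-x$ for some separated pair $(x,y)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Each set in (\ref{t1}) lies in $L\cap K\langle I\rangle$ for some
  $I\in\Jj$.  If $I\subseteq I_\alpha$, it then lies in $k_\alpha$.

  For (\ref{t2}), take fewer than $\lambda$ E-sets containing $0$.  By
  (\ref{t1}) there is one $\alpha$ such that each of them includes a
  member of $\Uu_{k_\alpha}$.  So they all contain $t_\alpha\ne0$.

  For (\ref{t3}), let $O$ be open and $c\in O$.  Take a neighborhood $V$
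  of $0$ with $c+V-V\subseteq O$.  For each $a\in L$ there is $v\ne0$
  with $v,av\in V$.  So $V$ generates the field $L$, and the ranks of
  elements of $V$ are unbounded in $\lambda^+$.  Choose a bounded set
  $X\notin\Jj$ of such ranks, and an element $y\in c+V$ of rank
  $\alpha>\sup X$.  There is a finite $J\subseteq\alpha$ with
  $y\in K\langle J\cup\{\alpha\}\rangle$.  The set $I=I_\alpha\cup J$ is
  in $\Jj$, so some $x\in V$ has rank in $X\setminus I$.  Then $(x,y)$ is
  separated at $\alpha$, and $y-x\in O$.
\end{proof}

\begin{theorem}\label{negative}
  Let $K$ be a field and $\lambda$ an infinite cardinal.  There is a
  $\lambda$-large extension $L/K$ of transcendence degree $\lambda^+$
  such that $L^{\times\ell}$ has empty interior in every field topology
  on $L$, for every prime $\ell$ different from the characteristic.  In
  particular, $L$ has no gt-henselian topology.
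\end{theorem}
\begin{proof}
  Take the simple $\lambda$-tower, and combine
  Proposition~\ref{tower-prop}, Corollary~\ref{kummer}, and
  Fact~\ref{known}(\ref{k2}).
\end{proof}

\begin{remark}
  These fields do not even have topologies that are bt-henselian in the
  sense of \cite[\S2]{J-tmin}.  That weaker condition only asks that, in
  each degree, the monic separable polynomials with a root form an open
  set.  It already forces $L^{\times\ell}$ to be open.
\end{remark}

\begin{theorem}\label{mixed}
  There are a field $L$ of cardinality $\aleph_1$ with a gt-henselian
  topology, and a set $S\subseteq L$ that is $\Ii$-closed but not
  $\Ee$-closed.
\end{theorem}
\begin{proof}
  Let $\theta=\omega_1\cdot\omega$ and $\delta_n=\omega_1\cdot n$.  Let
  $C$ be the union of the open intervals $(\delta_n,\delta_{n+1})$ for
  $n\ge1$.  Put $I_\alpha=\varnothing$ for $\alpha<\omega_1$, and
  $I_{\delta_n}=\delta_n$.  For $n\ge1$, let the sets $I_\alpha$ with
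  $\delta_n<\alpha<\delta_{n+1}$ list the finite subsets of $\delta_n$.
  Let $L$ be the top of the simple tower over $\mathbb Q$, and let
  $S=\{t_\alpha:\alpha\in C\}$.

  The field $L_{\delta_{n+1}}$ contains
  $L_{\delta_n}[t_{\delta_n}]^\hens$.  So $L$ has a gt-henselian topology
  by Lemma~\ref{stack} and Fact~\ref{known}(\ref{k3}).  Every finite
  subset of $L$ lies in $k_\alpha$ for some $\alpha\in C$.  So $S$ meets
  every E-set containing $0$, although $0\notin S$.

  Now fix a gt-henselian topology and a point $c\in L\setminus S$.  We
  find a neighborhood of $c$ that misses $S$.  Take a neighborhood $O$ of
  $c$ with $1+O-O\subseteq L^{\times2}$, and let
  $C_0=\{\alpha\in C:t_\alpha\in O\}$.  If $\beta<\alpha$ are in $C_0$,
  then $\beta\in I_\alpha$: otherwise $(t_\beta,1+t_\alpha)$ would be
  separated, contradicting Corollary~\ref{kummer}.  So each element of
  $C_0$ has finitely many predecessors in $C_0$, and $C_0$ is countable.

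  Choose $n\ge1$ and a finite $J\subseteq\delta_n$ with
  $c\in\mathbb Q\langle J\rangle$.  Choose $\beta<\omega_1$ outside
  $J\cup\bigcup_{\alpha\in C_0}I_\alpha$.  Then
  \[
    O'=\{u\in O: 1+(u-c)/t_{\delta_n}\in L^{\times2}\text{ and }
    1+t_\beta(u-c)\in L^{\times2}\}
  \]
  is a neighborhood of $c$.  Suppose $\alpha\in C_0$.  If
  $\alpha<\delta_n$, then $1+(t_\alpha-c)/t_{\delta_n}$ has valuation
  $-1$ in $L_{\delta_n}((t_{\delta_n}))$, so it is not a square in
  $L_{\delta_n+1}$ or in $L$.  If $\alpha>\delta_n$, then the pair
  $(x,y)=(-1/t_\beta,\,t_\alpha-c)$ is separated at $\alpha$, so
  $1+t_\beta(t_\alpha-c)=t_\beta(y-x)$ is not a square by
  Corollary~\ref{kummer}.  Thus $O'\cap S=\varnothing$.
\end{proof}

\section{Twisting Galois sections}\label{sec:twist}
Until the end of the proof of Theorem~\ref{elementary}, we work under the
following assumption.

\begin{assumption}\label{sump}
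  The field $K$ is large, and $K'\ne K$ is a finite Galois extension of
  $K$ with this property:
  \begin{itemize}
  \item[\textup{(H)}] A smooth geometrically integral $K$-variety has a
    $K$-point if it has a $K_1$-point for every field $K_1$ with
    $K\subsetneq K_1\subseteq K'$.
  \end{itemize}
  In addition, one of the following holds:
  \begin{enumerate}[\upshape(a)]
  \item $K$ is PAC.
  \item $K$ is bounded of characteristic $0$, and the elementary diagram
    of $K$ is model complete.
  \end{enumerate}
\end{assumption}

Write $P=\Gal(K)$ and $G=\Gal(K'/K)$.  Call an extension $E/K$
\emph{admissible} if $K\ec E$, the restriction $\Gal(E)\to P$ is an
isomorphism, and, in characteristic $p>0$, a $p$-basis of $K$ is a
$p$-basis of $E$.  A union of a chain of admissible extensions is
admissible.  If $E\subseteq E'$ are both admissible, then $E'/E$ is
separable and $\Gal(E')\to\Gal(E)$ is an isomorphism, so $E'/E$ is
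regular.

\begin{fact}\phantomsection\label{facts}
  \begin{enumerate}
  \item\label{f1} A PAC field is existentially closed in its regular
    extensions, and its absolute Galois group is projective
    \cite[Proposition~11.3.5, Theorem~11.6.2]{FJ}.
  \item\label{f2} A separable extension $E/K$ of PAC fields with equal
    degrees of imperfection is elementary if $\Gal(E)\to\Gal(K)$ is an
    isomorphism \cite[Corollary~20.3.4]{FJ}.
  \item\label{f3} If $K$ is bounded and $K\preceq M$, then
    $\Gal(M)\to\Gal(K)$ is an isomorphism.  (The finitely many separable
    extensions of $K$ of a given degree account for all those of $M$.)
  \item\label{f4} If $M$ is large, then $M\ec M((X))$, and $M\ec M(W)$
    for every smooth integral $M$-variety $W$ with an $M$-point
    \cite[Proposition~1.1]{Pop96}.
  \end{enumerate}
\end{fact}

\begin{lemma}\label{admissible}
  If $K\ec E$, then some algebraic extension of $E$ is admissible.
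\end{lemma}
\begin{proof}
  In case (a), the surjection $\Gal(E)\to P$ has a continuous section
  because $P$ is projective.  Let $E_1\subseteq E^\sep$ be the fixed
  field of its image.  In characteristic $p$, extend a $p$-basis of $K$
  to one of $E_1$, and adjoin all $p$-power roots of the new basis
  elements.  The resulting field is regular over $K$, and hence
  admissible by Fact~\ref{facts}(\ref{f1}).

  In case (b), embed $E$ over $K$ in some $M\succeq K$, and let
  $E_1=E^\alg\cap M$.  The surjections $\Gal(M)\to\Gal(E_1)\to P$ compose
  to an isomorphism, so $E_1$ is admissible.
\end{proof}

We now construct the E-set that will take the place of $L^{\times\ell}$.

\begin{lemma}\label{burnside}
  There are a prime $m\ge7$, different from the characteristic, and
  homomorphisms $\phi,\psi:G\to\Alt_m$ that are not conjugate in
  $\Sym_m$, but whose restrictions to any proper subgroup of $G$ are
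  conjugate in $\Alt_m$.
\end{lemma}
\begin{proof}
  If $G$ has $r$ conjugacy classes of subgroups, then the virtual finite
  $G$-sets form a group $\mathbb Z^r$.  Counting the fixed points of the
  proper subgroups defines a homomorphism $\mathbb Z^r\to\mathbb Z^{r-1}$.
  Let $X-Y$ be a non-zero element of its kernel, where $X$ and $Y$ are
  finite $G$-sets.  Then $X\not\cong Y$.  By Burnside's theorem that
  fixed point counts determine a finite permutation action, $X$ and $Y$
  are isomorphic as $H$-sets for every proper subgroup $H$.  In
  particular $|X|=|Y|$.

  Add the same number of fixed points, at least two, to $X\sqcup X$ and
  to $Y\sqcup Y$, so that their size becomes a suitable prime $m$.  The
  resulting actions $\phi$ and $\psi$ are even, and they remain
  non-isomorphic.  Both commute with a transposition of two added points,
  so a conjugating permutation over $H$ can be chosen even.
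\end{proof}

We also regard $\phi$ and $\psi$ as homomorphisms on $P$.  Let $\Lambda$
be the \'etale $K$-algebra of degree $m$ that corresponds to $\phi$.
Viewing $\Lambda$ as an affine space over $K$, let
$\chi:\Lambda\to\Aa^m$ send an element to its characteristic polynomial.
Over $K^\alg$ this is the map $(a_i)\mapsto\prod_i(Z-a_i)$.  So $\chi$ is
dominant, and it is \'etale above the separable polynomials.

\begin{lemma}\label{poly}
  There are a separable polynomial $f\in\chi(\Lambda)$ and an element
  $b\in K^\alg$ such that the following hold for every algebraically
  closed field $A\supseteq K$ and every $u$ transcendental over $A$.
  \begin{enumerate}
  \item The polynomial $f(Z)-u$ is separable, with Galois group $\Sym_m$
    over $A(u)$.
  \item Its Galois group over $A((u-b))$ is generated by a transposition.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider the map
  \[
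    (b,a_0,\ldots,a_{m-2})\mapsto b+(Z-a_0)^2\prod_{i=1}^{m-2}(Z-a_i)
  \]
  over $K^\alg$, restricted to tuples with distinct $a_i$.  A monic
  polynomial of degree $m$ has non-zero derivative, hence finitely many
  critical values $b$.  So the map has finite fibers, and its image
  contains a dense open subset of $\Aa^m$.  Since $K$ is infinite,
  $\chi(\Lambda)$ is Zariski dense.  Thus we can choose a separable
  $f\in\chi(\Lambda)$ of the displayed form.

  The polynomial $f(Z)-u$ is irreducible and separable over $A(u)$.  By
  Hensel's lemma it factors over $A[[u-b]]$ into $m-2$ linear factors and
  a quadratic factor reducing to $(Z-a_0)^2$.  A root $z\in A[[u-b]]$ of
  the latter would make $f(z)-b=u-b$ vanish to order at least $2$, which
  is absurd.  This proves (2).  Then (1) holds because a transitive group
  of prime degree containing a transposition is symmetric.
\end{proof}

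For $E\supseteq K$, let $U(E)$ be the set of $u\in E$ such that $f-u$ is
separable and lies in $\chi(\Lambda\otimes_KE)$.  Pulling back $\chi$
along $u\mapsto f-u$ shows that $U(E)$ is an E-set.  It contains $0$.
When $f-u$ is separable, $u\in U(E)$ is equivalent to
$E[Z]/(f-u)\cong\Lambda\otimes_KE$.  So for admissible $E$, it says that
$\Gal(E)\cong P$ acts on the roots of $f-u$ through $\phi$, for a
suitable numbering of the roots.  In particular,
\begin{equation}\label{stable}
  U(E')\cap E=U(E)\qquad\text{if $E\subseteq E'$ are both admissible.}
\end{equation}

The next proposition is the main step in the proof of
Theorem~\ref{theories}.

\begin{proposition}\label{twist}
  Suppose $K\ec F$.  There is an admissible algebraic extension $E$ of
  $F$ with the following property.  Let $N$ be a normal algebraic
  extension of $F$ containing $K^\alg$, and let $u\in E\cap N$ be such
  that $f-u$ is separable with Galois group $\Sym_m$ over $N$.  Then
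  $u\notin U(E)$.
\end{proposition}
\begin{proof}
  Let $\Gamma=\Gal(F)$, and let $\Gamma_0$ be the kernel of the
  surjection $\Gamma\to P$.  Choose a descending chain
  $(\Gamma_\xi)_{\xi\le\zeta}$ of closed normal subgroups of $\Gamma$,
  taking intersections at limits and ending with $\Gamma_\zeta=1$, such
  that each $Q_\xi=\Gamma_\xi/\Gamma_{\xi+1}$ is a finite minimal normal
  subgroup of $\Gamma/\Gamma_{\xi+1}$.  For this, let $\Gamma_{\xi+1}$ be
  maximal among the proper open subgroups of $\Gamma_\xi$ that are normal
  in $\Gamma$.  Each $Q_\xi$ is a direct power of a finite simple group.

  A \emph{section at level $\xi$} is a continuous homomorphism
  $s:P\to\Gamma/\Gamma_\xi$ that splits $\Gamma/\Gamma_\xi\to P$.  Let
  $F_s\subseteq F^\sep$ be the fixed field of the preimage of $s(P)$ in
  $\Gamma$.  This field is regular over $K$.  Call $s$ \emph{good} if
  $K\ec F_s$.

  Let $s$ be a section at level $\xi+1$.  A simple direct factor $S$ of
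  $Q_\xi$ is a \emph{$\phi$-factor} of $s$ if there is an isomorphism
  $\iota:\Alt_m\to S$ such that
  \begin{equation}\label{factor}
    s(\sigma)\,\iota(a)\,s(\sigma)^{-1}
    =\iota\bigl(\phi(\sigma)\,a\,\phi(\sigma)^{-1}\bigr)
    \qquad(\sigma\in P,\ a\in\Alt_m).
  \end{equation}

  \begin{claim}\label{lift}
    Every good section at level $\xi$ lifts to a good section at level
    $\xi+1$ that has no $\phi$-factors.
  \end{claim}
  \begin{claimproof}
    Apply Lemma~\ref{admissible} to the field attached to the given
    section.  The Galois group of the resulting admissible field is the
    image of a lift $P\to\Gamma$.  Reducing modulo $\Gamma_{\xi+1}$ gives
    a good lift $s$ at level $\xi+1$.  As $Q_\xi$ is finite, it is enough
    to show how to remove one $\phi$-factor $S$ of $s$ without creating
    another.

    Take $\iota$ as in (\ref{factor}), and put
    $r(\sigma)=\iota(\phi(\sigma))^{-1}s(\sigma)$.  Each $r(\sigma)$
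    centralizes $S$, and it follows that $r$ is a homomorphism.  So
    \[
      s'(\sigma)=\iota(\psi(\sigma))\,r(\sigma)
    \]
    is a section at level $\xi+1$ that agrees with $s$ at level $\xi$.
    It satisfies (\ref{factor}) with $\psi$ in place of $\phi$.  Since
    $\Aut(\Alt_m)=\Sym_m$, and $\phi$ and $\psi$ are not conjugate in
    $\Sym_m$, the group $S$ is not a $\phi$-factor of $s'$.  The other
    simple factors of $Q_\xi$ commute with $S$, so $s$ and $s'$ act in
    the same way on their product.  Hence no new $\phi$-factor appears.

    It remains to show that $s'$ is good.  Let
    $K\subsetneq K_1\subseteq K'$.  The image of $P_1=\Gal(K_1)$ in $G$
    is a proper subgroup, so $\psi=a\phi a^{-1}$ on $P_1$ for some
    $a\in\Alt_m$.  Then $s'=\iota(a)\,s\,\iota(a)^{-1}$ on $P_1$.  Any
    lift of $\iota(a)$ to $\Gamma_\xi$ fixes $K^\alg$ pointwise and maps
    $F_sK_1$ onto $F_{s'}K_1$.  So $F_{s'}$ embeds over $K$ in
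    $F_sK_1=F_s\otimes_KK_1$.  Since $K\ec F_s$, every finitely generated
    $K$-subalgebra of $F_{s'}$ therefore has a $K$-homomorphism to $K_1$.

    As $F_{s'}/K$ is regular, each such subalgebra lies in a larger one
    that is the coordinate ring of a smooth geometrically integral
    variety.  We have just seen that this variety has a point over every
    $K_1$.  By (H) it has a $K$-point.  Thus $K\ec F_{s'}$.
  \end{claimproof}

  The unique section $s_0$ at level $0$ is good, since $F_{s_0}=F$.
  Define compatible good sections $s_\xi$ by Claim~\ref{lift} at
  successors and by inverse limits at limits.  At a limit, $F_{s_\xi}$ is
  the union of the earlier fields, so goodness persists.  Let
  $s=s_\zeta:P\to\Gamma$, and let $E$ be an admissible algebraic
  extension of $F_s$.  Then $\Gal(E)=s(P)$.

  Let $N$ and $u$ be as in the statement, and suppose that $u\in U(E)$.
  The group $\Delta=\Gal(N)$ is normal in $\Gamma$ and contained in
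  $\Gamma_0$.  The stabilizer of $u$ in $\Gamma$ contains $\Delta$ and
  $s(P)$, and it acts on the roots of $f-u$ by a continuous homomorphism
  $\rho$ to $\Sym_m$.  We have $\rho(\Delta)=\Sym_m$, and we may number
  the roots so that $\rho\circ s=\phi$.

  Put $\Delta_\xi=\Delta\cap\Gamma_\xi$.  The least ordinal $\eta$ with
  $\rho(\Delta_\eta)=1$ is not $0$, and by compactness it is not a limit.
  Write $\eta=\xi+1$.  Then $\Delta_\xi\not\subseteq\Gamma_{\xi+1}$, so
  the minimality of $Q_\xi$ gives
  $\Delta_\xi/\Delta_{\xi+1}\cong Q_\xi$.  Hence $\rho$ induces a
  homomorphism $\bar\rho:Q_\xi\to\Sym_m$ satisfying
  \[
    \bar\rho\bigl(s_{\xi+1}(\sigma)\,q\,s_{\xi+1}(\sigma)^{-1}\bigr)
    =\phi(\sigma)\,\bar\rho(q)\,\phi(\sigma)^{-1}
    \qquad(\sigma\in P,\ q\in Q_\xi).
  \]
  Its image is a non-trivial normal subgroup of $\Sym_m$, and is a
  quotient of a power of a simple group.  So the image is $\Alt_m$, the
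  group $Q_\xi$ is a power of $\Alt_m$, and $\ker\bar\rho$ is the product
  of all the simple factors but one, say $S$.  The kernel is normalized
  by $s_{\xi+1}(P)$, so $S$ is too.  Now $\iota=(\bar\rho|_S)^{-1}$
  exhibits $S$ as a $\phi$-factor of $s_{\xi+1}$, a contradiction.
\end{proof}

\section{Elementary extensions}\label{sec:elem}
Assumption~\ref{sump} is still in force.  Fix infinite cardinals
$\lambda$ and $\kappa\ge|K|+\lambda^+$.  By the \emph{saturated case} we
mean that (b) holds, $\lambda$ is uncountable, and
$\kappa^{<\lambda}=\kappa$.  If both (a) and (b) hold, we follow the
construction for (b).

\begin{lemma}\label{rich}
  Let $E$ be admissible with $|E|\le\kappa$, and let $k\supseteq K$ be a
  relatively algebraically closed subfield of $E$.  There is a regular
  extension $M/k$ of cardinality $\kappa$ such that:
  \begin{enumerate}
  \item $k[X]^\hens$ embeds over $k$ in $M$.
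  \item $K\ec\Frac(E\otimes_kM)$.
  \item In case \textup{(a)}, every geometrically integral $k$-variety
    has an $M$-point.  In case \textup{(b)}, $K\preceq M$, and $M$ is
    $\lambda$-saturated in the saturated case.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In case (a), take the tensor product over $k$ of $\Frac(k[X]^\hens)$, a
  purely transcendental extension of transcendence degree $\kappa$, and
  the function fields of all geometrically integral $k$-varieties up to
  isomorphism.  All these extensions are regular, so the product is a
  domain and its fraction field $M$ is regular over $k$.  The field
  $\Frac(E\otimes_kM)$ is regular over $E$, hence over $K$, which gives
  (2).

  In case (b), embed $E$ in an elementary extension of $K$.  That
  extension is large, so Fact~\ref{facts}(\ref{f4}) gives
  $K\ec E((X))$.  Hence there is $M\succeq K$ of cardinality $\kappa$
  containing $E[X]^\hens$.  In the saturated case we can make $M$
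  $\lambda$-saturated, by the usual elementary chain of length
  $\lambda^+$.  Both $E$ and $M$ are admissible, so $E$ is relatively
  algebraically closed in $M$.  Thus $M/k$ is regular.

  Each finitely generated subextension of $M/k$ is the function field of
  a smooth geometrically integral $k$-variety with an $M$-point.  By
  Fact~\ref{facts}(\ref{f4}), it follows that $M\ec\Frac(M\otimes_kM)$.
  The latter field contains $\Frac(E\otimes_kM)$, which gives (2).
\end{proof}

\begin{theorem}\label{elementary}
  Under Assumption~\ref{sump}, there is a $\lambda$-large $L\succeq K$ of
  cardinality $\kappa$ such that the non-empty E-set $U(L)$ has empty
  interior in every field topology on $L$.  In the saturated case, $L$ is
  $\lambda$-saturated.
\end{theorem}
\begin{proof}
  We build a $\lambda$-tower of admissible fields of cardinality at most
  $\kappa$.  Given $L_\alpha$, apply Lemma~\ref{rich} to
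  $k_\alpha\subseteq L_\alpha$ to obtain $M_\alpha$, and let $T_\alpha$
  be a transcendence basis of $M_\alpha/k_\alpha$.  Let $L_{\alpha+1}$ be
  the field given by Proposition~\ref{twist} for
  \[
    F=L_\alpha M_\alpha=\Frac(L_\alpha\otimes_{k_\alpha}M_\alpha).
  \]
  The top $L$ of this tower is admissible, has cardinality $\kappa$, and
  is $\lambda$-large by Proposition~\ref{tower-prop}(\ref{t2}).

  We check that $K\preceq L$, using
  Proposition~\ref{tower-prop}(\ref{t1}).  In case (a), any geometrically
  integral $L$-variety descends to some $k_\alpha$, so it has a point in
  $M_\alpha\subseteq L$.  Thus $L$ is PAC, and
  Fact~\ref{facts}(\ref{f2}) applies.  In case (b), $L$ is the directed
  union of the fields $M_\alpha\succeq K$.  By model completeness the
  inclusions between them are elementary, so
  $K\preceq M_\alpha\preceq L$.  Every subset of $L$ of size less than
  $\lambda$ lies in some $M_\alpha$, so $L$ is $\lambda$-saturated in the
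  saturated case.

  By Proposition~\ref{tower-prop}(\ref{t3}), it remains to show that
  $u=y-x$ is not in $U(L)$ whenever $(x,y)$ is separated at some
  $\alpha$.  Take $A$, $N$, and $N_0$ from Lemma~\ref{unramified}.  By
  Lemma~\ref{poly}, the polynomial $f-u$ has Galois group $\Sym_m$ over
  $A(u)=A(y)$.  Its Galois group over $N_0$ is normal in $\Sym_m$,
  because $N_0/A(y)$ is Galois.  It contains a transposition, because
  $N_0$ embeds in $A((u-b))$.  So it is all of $\Sym_m$.  As $N_0$ is the
  separable closure of $A(y)$ in $N$, the Galois group over $N$ is
  $\Sym_m$ as well.  By the choice of $L_{\alpha+1}$ we have
  $u\notin U(L_{\alpha+1})$, and (\ref{stable}) gives $u\notin U(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theories}]
  For (1), note that each of the three classes is elementary.  On a real
  closed field the order topology is gt-henselian
  \cite[Corollary~7.3]{PZ}, \cite[Proposition~8.3]{DWY}.  A $p$-adically
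  closed field has a non-trivial henselian valuation, and so does a
  separably closed field that is not algebraic over a finite field.  To
  these we apply Fact~\ref{known}(\ref{k3}).  The remaining separably
  closed fields are countable and large, so Fact~\ref{known}(\ref{k4})
  applies.

  For (2), by Theorem~\ref{elementary} and Fact~\ref{known}(\ref{k2}) it
  suffices to verify Assumption~\ref{sump}, with (b) holding whenever $K$
  is bounded of characteristic $0$.

  If $K$ is PAC, then (H) holds for any finite Galois extension
  $K'\ne K$.  If it is also bounded of characteristic $0$, then (b)
  follows from Fact~\ref{facts}(\ref{f2},\ref{f3}).

  If $K$ is bounded PRC or P$p$C, then its theory is model complete after
  naming an elementary subfield, by Montenegro
  \cite[Corollary~3.6 and \S6]{Mon}.  So (b) holds.  For (H), let
  $\mathcal C$ be the elementary class of real closed fields or of
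  $p$-adically closed fields, respectively.  It is closed under passing
  to relatively algebraically closed subfields (see
  \cite[Theorem~3.4]{PR} for the $p$-adic case).  Since
  $K\notin\mathcal C$, the field $K$ is not relatively algebraically
  closed in any member of $\mathcal C$.  By compactness there is a finite
  Galois extension $K'/K$ such that every member of $\mathcal C$
  containing $K$ contains a copy of some $K_1$ with
  $K\subsetneq K_1\subseteq K'$.  As $K$ is not algebraically closed, we
  may assume $K'\ne K$.  A variety with a point over every such $K_1$ has
  a point over every real (resp.\ $p$-adic) closure of $K$.  So (H)
  follows from the definition of PRC (resp.\ P$p$C).
\end{proof}

\end{document}
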